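# Cancellation-proof constraints on right-handed slepton mixing from rare muon processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what rare muon processes imply for right-handed slepton mixing in the MSSM when cancellations are allowed. We work at one loop, to leading order in electroweak breaking and to all orders in the right-handed mass insertions. If no slepton is lighter than the bino, $\mu\to eee$ alone bounds $\delta^{21}_{RR}$, for any higgsino mass, $\tan\beta$, CP phases and dipole amplitude. The bound is analytic and its constant is optimal. In contrast, $\mu\to e\gamma$ and $\mu\to e$ conversion on a given nucleus have exact common zeros. With three generations and decoupled squarks, $\mu\to eee$ and conversion on two nuclei bound $\delta^{21}_{RR}$ and $\delta^{23}_{RR}\delta^{31}_{RR}$ separately.

## 1. Introduction

Limits on lepton flavour violation (LFV) in muon processes, listed in Table 1, are usually translated into bounds on slepton mass insertions. The translation takes one insertion at a time and excludes cancellations by assumption.

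| Process | Present limit [1] | Planned sensitivity [2] |
|---|---|---|
| $\mu\to e\gamma$ | $1.5\times10^{-13}$ | $6\times10^{-14}$ |
| $\mu\to eee$ | $1.0\times10^{-12}$ | $10^{-16}$ |
| $\mu\to e$ conversion | $7\times10^{-13}$ (Au) | $\lesssim10^{-16}$ (Al) |

*Table 1: Limits on $\mu\to e$ transitions.*

The assumption is unsafe in the right-handed (RR) sector, where the bino and bino–higgsino dipole amplitudes can cancel [3]. Paradisi [4] addressed this by scanning the constrained MSSM for $m_0,M_{1/2}\le500$ GeV. He found $\delta^{21}_{RR}\le0.4$ from $\mu\to eee$. His main result, $\delta^{21}_{RR}\le0.2$, followed because $\mu\to e\gamma$ and conversion vanished in different parts of the scan.

Later studies treated more general spectra [5, 6, 7]. The closest is that of Crivellin et al. [7], who found numerically that three-body decays cover blind spots of radiative ones. Non-dipole amplitudes were also studied for $\tau$ decays [8] and in R-symmetric supersymmetry [9]. The use of several processes and nuclear targets to separate operators is due to [10, 11]. To our knowledge, these works neither prove that a set of measurements is free of blind spots throughout the MSSM nor give a worst-case bound.

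We obtain three results.

1. An optimal lower bound on ${\rm BR}(\mu\to eee)$ in terms of $\delta^{21}_{RR}$, eq. (12).
2. A proof that the combination behind the limit $0.2$ gives no bound in the general MSSM, and a combined bound that replaces it, eq. (15).
3. Separate bounds on the single and the double insertion when both are present, eq. (16).

The one-loop diagrams are known [8, 12]. What is new is their sign structure and its consequences.

## 2. Lepton flavour violation in the RR sector

Let $R$ be the right-handed slepton squared mass matrix in the lepton mass basis. Its eigenvalues are $m_i^2$ and its off-diagonal entries are $\Delta_{ij}$. We write $M=|M_1|$, $s^2=1-c^2=\sin^2\theta_W=0.231$, $\alpha_Y=\alpha/c^2$ and $\zeta=-\cos2\beta$. We take $\tan\beta\ge1$, so $\zeta\ge0$.

We keep the one-loop coefficients of dimension-six operators. Corrections of relative order $M_Z^2/M_{\rm SUSY}^2$ are therefore dropped, as in [8] and in the generalized insertion approximation of [4]. As in [4], Higgs exchange is omitted.

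The Yukawa and trilinear couplings of $e_R$, $\mu_R$ and their partners are kept in the dipole and neglected in the chirality-conserving amplitudes. In Sections 5.3 and 5.4 the trilinear couplings may be arbitrary.

Our standing assumption on the spectrum is

> **(H)** No sfermion in the loops is lighter than $M$.

This holds if the bino is the lightest superparticle, but the higgsinos and winos may also be lighter. The left-handed slepton mass matrix may contain any flavour violation.

We treat amplitudes as functions of mass matrices, as in [13]. RR flavour violation then enters only through the propagator at Euclidean squared momentum $t$:

$$
w(t)=-\big[(t+R)^{-1}\big]_{12}=\frac{\Delta_{12}(t+R_{33})-\Delta_{13}\Delta_{32}}{\det(t+R)} .\tag{1}
$$

For a first-generation chiral fermion $f$, let $G_f(t)$ be the $11$ element of the propagator of its scalar partner. It is a convex combination of terms $1/(t+m^2_{\tilde f,i})$. We set $x_f=M^2/\min_i m^2_{\tilde f,i}\le1$. The labels $L,R$ stand for $f=e_L,e_R$.

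## 3. LFV processes: amplitudes and rates

The vector operators with a right-handed LFV current are

$$
\mathcal L=-\alpha_Y^2(\bar e\gamma^\nu P_R\mu)\sum_f a_f\,\bar f\gamma_\nu f,\qquad
a_f=-Q_fA_\gamma-g_fA_Z+2\chi_fY_f^2B_f .
$$

Here $g_f=T_{3f}-Q_fs^2$ and $Y_f=Q_f-T_{3f}$, while $\chi_f=+1$ for left-handed and $-1$ for right-handed $f$. Appendix A derives the photon penguin, the $Z$ penguin and the boxes:

$$
A_\gamma=\frac{c^2}{3}I,\qquad I=\int_0^\infty\!dt\,\frac{M^6\,w}{(t+M^2)^4},\tag{2}
$$

$$
A_Z=\frac\zeta2\int_0^\infty\!dt\,w\,\frac{t\,[\,2t^2-tM^2+|\mu|^2(t-2M^2)\,]}{(t+M^2)^2(t+|\mu|^2)^2},\tag{3}
$$

$$
B_f=\int_0^\infty\!dt\,w\,h\,G_f,\qquad h=\frac{t(t-2M^2)}{2(t+M^2)^2},\qquad |h|\le\frac12 .\tag{4}
$$

At dimension six, trilinear couplings affect these operators only through $A_Z$.

**The decay $\mu\to eee$.** The two relevant amplitudes are

$$
a_L=A_\gamma+(\tfrac12-s^2)A_Z+\tfrac12B_L,\qquad a_R=A_\gamma-s^2A_Z-2B_R .\tag{5}
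$$

Put $C_{L,R}=-\alpha_Y^2a_{L,R}$ and $\Lambda=\ln(m_\mu^2/m_e^2)-11/4=7.91$. Let $d=e^2D_R^\gamma$ be the dipole coefficient in the notation of [8]. Completing squares in the standard rate, eq. (23) of [8], gives

$$
8G_F^2\,{\rm BR}(\mu\to eee)\ge|C_L+2d|^2+2|C_R+2d|^2+(8\Lambda-12)|d|^2 .\tag{6}
$$

The omitted terms come from the left-handed LFV current and have the same non-negative form. Thus the decay bounds $C_L$, $C_R$ and $d$ individually. Minimizing over $C_R$ and $d$ gives

$$
8G_F^2\,{\rm BR}(\mu\to eee)\ge k\,\alpha_Y^4|a_L|^2,\qquad k=\frac{2\Lambda-3}{2\Lambda-2}\simeq0.93 .\tag{7}
$$

The minimum occurs at $C_R=-2d=C_L/(2\Lambda-2)$.

**Conversion.** Let $D,V_p,V_n$ be the overlap integrals of [10], and let $\rho=V_n/V_p$. For conversion we take a common squark mass $m_q$. Summing the vector couplings over valence quarks gives the amplitude

$$
a_N=A_\gamma-\kappa A_Z+\eta B_q,\qquad \kappa=s^2+\frac{\rho-1}{4},\qquad\eta=\frac{11+7\rho}{12}.\tag{8}
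$$

By eq. (14) of [10], the conversion rate into $e_R$ is $4m_\mu^5V_p^2|\alpha_Y^2a_N+\xi|^2$. The term $\xi$ is proportional to $d$ and obeys

$$
|\xi|\le\frac{G_FD}{\sqrt2\,V_p}\sqrt{\frac{{\rm BR}(\mu\to e\gamma)}{384\pi^2}} .
$$

## 4. Beyond the mass insertion approximation

The kernels in (3) and (4) change sign. To control them, define

$$
v=\frac{t}{t+M^2},\qquad u=1-v,\qquad W(v)=\frac{w}{u^2}.
$$

A propagator becomes

$$
\frac1{t+m^2}=\frac{u}{m^2(1-yv)},\qquad y=1-\frac{M^2}{m^2}.
$$

Under (H) we have $0\le y<1$, so $1/(1-yv)$ has non-negative Taylor coefficients. With $\phi_f=M^2G_f/u$,

$$
I=\int_0^1u^4\,W\,dv,\qquad B_f=\frac12\int_0^1uv(v-2u)\,\phi_f\,W\,dv .
$$

**Lemma.** *If $W$ has non-negative Taylor coefficients in $v$, then*

$$
A_Z\ge0,\qquad B_f\ge-\frac{x_f}{4}\,I .\tag{9}
$$

*Proof.* The $Z$ kernel contains a total derivative:

$$
\frac{t\,[\,2t^2-tM^2+|\mu|^2(t-2M^2)\,]}{(t+M^2)^4(t+|\mu|^2)^2}
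=-\frac{d}{dt}\,\frac{t^2}{(t+M^2)^3(t+|\mu|^2)} .
$$

Integrating by parts, with vanishing boundary terms, gives

$$
A_Z=\frac\zeta2\int_0^1u^2v\,\frac{t}{t+|\mu|^2}\,W'(v)\,dv\ \ge0 .\tag{10}
$$

For the box, linearity lets us take $W=v^n$ and $\phi_f=x/(1-yv)$, with $x=1-y\le x_f$. Define

$$
k_j=\frac12\int_0^1uv^{j+1}(v-2u)\,dv=\frac{j-2}{2(j+2)(j+3)(j+4)} .\tag{11}
$$

Then $B_f=x\sum_{l\ge0}y^lk_{n+l}$. The only negative moments are $k_0=-1/24$ and $k_1=-1/120$.

- For $n=0$, $B_f\ge-x/20$ and $I=1/5$.
- For $n=1$, $B_f\ge-x/120$ and $I=1/30$.
- For $n\ge2$, $B_f\ge0$.

In each case (9) holds. ∎

## 5. Bounds on $\delta_{RR}$

In Sections 5.1–5.3 the right-handed stau does not mix with the first two generations. We set $m^2=\sqrt{R_{11}R_{22}}$ and $\delta=|\delta^{21}_{RR}|=|\Delta_{12}|/m^2$, so that $m_1^2m_2^2=m^4(1-\delta^2)$. The diagonal entries need not be equal.

### 5.1 Bound from $\mu\to eee$

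**Result 1.** *Under (H), for all $\mu$, $M_2$, $\tan\beta\ge1$, phases and dipole amplitudes,*

$$
\boxed{\;{\rm BR}(\mu\to eee)\ \ge\ \frac{k}{8G_F^2}\left[\frac{\alpha^2}{9c^2}\,\frac{S}{m^2}\,\frac{\delta}{1-\delta^2}\right]^2\;}\tag{12}
$$

*where, with $y_i=1-M^2/m_i^2$,*

$$
S=\Big(1-\frac{3x_L}{8c^2}\Big)P,\qquad P=3\int_0^1\frac{(1-v)^4\,dv}{(1-y_1v)(1-y_2v)} .
$$

*One has $0.30<S<1$. The constant $k$ cannot be increased.*

*Proof.* Rephase the fields so that $\Delta_{12}>0$. Then

$$
W=\frac{\delta}{m^2(1-\delta^2)}\,\frac1{(1-y_1v)(1-y_2v)}
$$

satisfies the hypothesis of the Lemma. Since $s^2<1/2$, eqs. (5) and (9) give

$$
a_L\ge\Big(\frac{c^2}{3}-\frac{x_L}{8}\Big)I=\frac{c^2}{9}\,\frac{S}{m^2}\,\frac{\delta}{1-\delta^2}.
$$

Inserting this in (7) proves (12). The range of $S$ follows from $3/5\le P<1$ and $x_L\le1$.

For optimality, let the higgsinos and left-handed sleptons decouple. Then $A_Z$, $B_L$ and $x_L$ tend to zero, and the inequality for $a_L$ is saturated.

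It remains to saturate (7). Take equal diagonal entries, small $\delta$ and no left-handed mixing. The ratio $a_R/a_L=1-2B_R/A_\gamma$ runs continuously from $1-9/(2c^2)<0$ at $M\to0$ to $1+5/(4c^2)>1$ at $M\to m$. It therefore equals $1/(2\Lambda-2)$ for some $M$. A left–right insertion can then set $d=-C_R/2$, which gives equality. ∎

For a light bino $S\to1$. Jensen's inequality gives $P\ge\frac35(1-y_1/6)^{-1}(1-y_2/6)^{-1}$, so $S>0.68$ whenever all sleptons are heavier than $2M$. With $\alpha=1/128$, eq. (12) becomes

$$
\frac{\delta}{1-\delta^2}\le\frac{0.16}{S}\Big(\frac{m}{200\ {\rm GeV}}\Big)^2\sqrt{\frac{\rm BR}{10^{-12}}}
\simeq\frac{0.04}{S}\Big(\frac{m}{1\ {\rm TeV}}\Big)^2\sqrt{\frac{\rm BR}{10^{-16}}}\ .\tag{13}
$$

### 5.2 Common zeros of $\mu\to e\gamma$ and conversion

The $Z$ penguin adds to the photon penguin in $a_L$, but it subtracts in $a_N$. This has the following consequence.

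**Result 2.** *Fix a nucleus with $1\le\rho\le1.6$, which includes Al, Ti and Au. Take real parameters, vanishing trilinear couplings, a universal left-handed slepton mass $m_L$, and*

$$
R_{11}=R_{22}=m^2,\qquad M_1=m/4,\qquad m_q\ge5m,\qquad\tan\beta\ge10 .
$$

*For every sufficiently small $\delta>0$, with no other flavour violation, there are $\mu\in(m/4,m)$ and $m_L>M_1$ for which the $\mu\to e\gamma$ and conversion amplitudes both vanish.*

*Proof.* Set $m=1$ and $x=1/16$. Divide all amplitudes by $\delta$ and first take $\delta\to0$. The integrals in Appendix B give

$$
A_\gamma=0.0808,\qquad A_Z\big|_{\mu=1/4}=0.632\,\zeta,\qquad A_Z\big|_{\mu=1}=0.182\,\zeta .
$$

Here $\zeta\ge0.98$, $0.231\le\kappa\le0.381$ and $\eta\le1.85$. Equations (4) and (9) give $-0.001<\eta B_q\le0.037$. Hence

$$
a_N\big|_{\mu=1/4}<0.081+0.037-0.142<0,\qquad a_N\big|_{\mu=1}>0.080-0.001-0.070>0 .
$$

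So $a_N$ vanishes at some $\mu\in(1/4,1)$. This value does not depend on $m_L$, which we now use to cancel the dipole.

Put $b=\mu^2$ and $\sigma=\mu M_1\tan\beta\ge5/8$. The dipole amplitude of [4], completed by the bino–higgsino term without $\tan\beta$ enhancement [5], is proportional to

$$
\mathcal D=4f_{1n}(x)+F(b)-(\sigma+x)\,\ell+\sigma\,\Psi(m_L^2),\qquad \ell=\frac{F(x)-F(b)}{b-x}.\tag{14}
$$

The functions are given in Appendix B. Since $F$ is positive, decreasing and convex, $\ell$ decreases with $b$ and $\ell\le-F'(x)<1.35$.

At $m_L=M_1$ we have $\Psi>2.22$, so

$$
\mathcal D>-0.14-\frac{1.35}{16}+\frac58\,(2.22-1.35)>0 .
$$

As $m_L\to\infty$, $\Psi\to0$, and the limit of $\mathcal D$ is less than $F(b)-\sigma\ell$. There are two cases.

- If $b\le1/4$, then $\ell>0.70$, so $\sigma\ell>0.43>F(x)\ge F(b)$.
- If $1/4\le b\le1$, then $\ell>0.26$ and $\sigma\ge5/4$, so $\sigma\ell>0.32>F(1/4)\ge F(b)$.

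Thus $\mathcal D$ changes sign at some $m_L>M_1$. The inequalities are strict, uniformly in $b\in[x,1]$, so both sign changes persist at small nonzero $\delta$. ∎

The overall mass scale is arbitrary, so all superparticles may lie beyond collider reach. There is no conflict with the scan of [4], in which $\mu$ and the squark masses are tied to $m_0$ and $M_{1/2}$. But its main conclusion does not extend to the general MSSM: no improvement in $\mu\to e\gamma$ and in conversion on one nucleus can replace $\mu\to eee$.

### 5.3 A combined bound

Conversion does strengthen (12) when it is combined with $\mu\to eee$. The $Z$ penguin drops out of a convex combination of $a_L$ and $a_N$. For gold, where $\rho=1.50$,

$$
\frac{\kappa\,a_L+(\frac12-s^2)\,a_N}{\kappa+\frac12-s^2}=0.57\,a_L+0.43\,a_N=A_\gamma+0.285\,B_L+0.77\,B_q .
$$

We use $D=0.189$, $V_p=0.0974$ and the capture rate $13.07\times10^6\,{\rm s}^{-1}$ [10]. The limits in Table 1 then give $\alpha_Y^2|a_N|\le3.6\times10^{-12}\,{\rm GeV}^{-2}$ and $\alpha_Y^2|a_L|\le3.43\times10^{-11}\,{\rm GeV}^{-2}$. Applying (9) to both boxes, we find

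$$
\frac{\delta}{1-\delta^2}\le\frac{0.096}{S'}\Big(\frac{m}{200\ {\rm GeV}}\Big)^2,\qquad S'=(1-0.28\,x_L-0.76\,x_q)\,P .\tag{15}
$$

This holds whenever $S'>0$, in particular for $m_q\ge1.1M$. Since $A_Z$ has been eliminated, the trilinear couplings are unrestricted.

### 5.4 Bounds on $\delta^{21}$ and on the double insertion $\delta^{23}\delta^{31}$

With three generations, the two terms in the numerator of (1) can cancel in any single amplitude. We now show that they cannot cancel in both $I$ and $B_R$.

These two quantities are experimentally bounded if the squarks decouple. Two nuclei with $\kappa_1\ne\kappa_2$ give

$$
A_\gamma=\frac{\kappa_1a_{N_2}-\kappa_2a_{N_1}}{\kappa_1-\kappa_2},\qquad
A_Z=\frac{a_{N_2}-a_{N_1}}{\kappa_1-\kappa_2},\qquad
2B_R=A_\gamma-s^2A_Z-a_R ,
$$

and (6) bounds $a_R$ and the dipole. No assumption on the LL or LR insertions is needed. If the left-handed sleptons also decouple, one nucleus suffices, because $a_L$ then acts as a target with $\kappa=s^2-\frac12$.

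**Result 3.** *For any $R$ with $2M^2\le m_1^2\le m_2^2\le m_3^2$,*

$$
|\Delta_{12}|\le384\,m_3^4\big(|B_R|+3|I|\big),\qquad
|\Delta_{13}\Delta_{32}|\le482\,m_3^6\big(|B_R|+3|I|\big).\tag{16}
$$

*In particular, $I=B_R=0$ if and only if $R$ conserves electron number or muon number.*

*Proof.* Put $X=\Delta_{12}$, $Y=\Delta_{12}R_{33}-\Delta_{13}\Delta_{32}$ and $\Phi=\prod_{i=1}^3(1-y_iv)^{-1}$. Equation (1) gives $W=\Phi\,(M^2Xv+Yu)/\det R$. Therefore

$$
I\det R=M^2XI_v+YI_u,\qquad B_R\det R=M^2XK_v+YK_u,
$$

where $I_{v},I_u$ and $K_{v},K_u$ are the integrals $I$ and $B_R$ with $W$ replaced by $v\Phi$ and $u\Phi$. With $\tau=I_v/I_u$, eliminating $Y$ yields

$$
B_R-\frac{K_u}{I_u}\,I=\frac{M^2X}{\det R}\,(K_v-\tau K_u).\tag{17}
$$

*The range of $\tau$.* The number $\tau$ is the mean of the increasing function $v/u$ with weight $u^5\Phi$. The function $\Phi$ increases, while $u^3\Phi$ decreases. So $\tau$ lies between the means for the weights $u^5$ and $u^2$, that is, $1/5\le\tau\le1/2$.

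*The lower bound on $K_v-\tau K_u$.* Expand $\Phi\phi_R=\sum_jd_jv^j$, with $d_j\ge0$. By (11), $K_v=\sum d_jk_{j+1}$ and $K_u=\sum d_j(k_j-k_{j+1})$. Hence

$$
K_v-\tau K_u=\sum_jd_je_j,\qquad e_j=\frac{(j-1)(j+2)-2\tau(j-4)}{2(j+2)(j+3)(j+4)(j+5)} .
$$

Let $\epsilon_j=e_j-1/[24(j+4)^2]$. From $\tau\ge1/5$,

$$
\epsilon_0>-0.0043,\qquad\epsilon_1\ge0,\qquad\epsilon_2>0.0016,\qquad\epsilon_3>0.0022 .
$$

For $j\ge4$, the bound $\tau\le1/2$ makes the numerator of $e_j$ at least $j^2+2$. Then $\epsilon_j>0$, because $12(j^2+2)(j+4)>(j+2)(j+3)(j+5)$.

The function $\Phi\phi_R$ is a positive combination of products of four factors $(1-yv)^{-1}$ with $y\ge1/2$. This gives $d_2,d_3\ge\frac52d_0$, and so $\sum d_j\epsilon_j>0$.

Evaluating $\Phi\phi_R$ and its derivative at $v=1$ shows that $\sum d_j=\det R/M^6$, and that the mean of $j+4$ with weights $d_j$ is at most $4m_3^2/M^2$. Jensen's inequality now gives

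$$
K_v-\tau K_u\ge\frac1{24}\sum_j\frac{d_j}{(j+4)^2}\ge\frac{\det R}{384\,M^2m_3^4}.\tag{18}
$$

*The remaining coefficient.* Since $\Phi\ge1$, we have $I_u\ge1/6$. Since $G_R\le{\rm tr}\,(t+R)^{-1}=\partial_t\ln\det(t+R)$,

$$
|K_u|=\left|\int_0^\infty h\,G_R\,\frac{\det R}{\det(t+R)}\,dt\right|\le\frac12 .
$$

So $|K_u/I_u|\le3$, and (17) and (18) give the first bound in (16). The second follows from

$$
\Delta_{13}\Delta_{32}=(R_{33}+\tau M^2)X-\frac{I\det R}{I_u},
$$

together with $R_{33}+\tau M^2\le\frac54m_3^2$ and $\det R\le m_3^6$. Finally, $\Delta_{12}=\Delta_{13}\Delta_{32}=0$ means that $\tilde e_R$ or $\tilde\mu_R$ is unmixed, and then $w=0$. ∎

The constants in (16) are uniform but not optimal. For a given spectrum, (17) is the exact relation. For example, with a light bino and nearly degenerate sleptons,

$$
\delta^{12}_{RR}=m^2(12B_R-6I),\qquad\delta^{13}_{RR}\delta^{32}_{RR}=m^2(12B_R-9I).
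$$

A useful numerical application needs future data, and neutron densities accurate enough to resolve $\kappa_1-\kappa_2$ [11].

## 6. Conclusions

When no slepton is lighter than the bino, two-generation RR mixing cannot be hidden from $\mu\to eee$. In the amplitude with a left-handed spectator electron, the $Z$ penguin reinforces the photon penguin and the box removes less than half of it. This gives the optimal bound (12), which is exact in the insertion and does not rely on a model of supersymmetry breaking.

The same $Z$ penguin can cancel the conversion amplitude at a zero of the dipole. The combination of $\mu\to e\gamma$ and conversion that is strongest in the constrained MSSM therefore fails in general, and (15) replaces it. For decoupled squarks, a second nucleus also rules out a cancellation between the single and double insertions.

These are worst-case bounds. Away from cancellations, $\mu\to e\gamma$ is currently far stronger. With present data, (15) falls below $0.2$ only for $m\lesssim290\sqrt{S'}$ GeV, where the neglected electroweak corrections may matter. A limit of $10^{-16}$ on $\mu\to eee$ would give $\delta^{21}_{RR}<0.2$ up to $m\simeq2.3\sqrt S$ TeV. We have not obtained analogous bounds for the LL sector.

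## Appendix A. The amplitudes

Write $G=[(t+R)^{-1}]_{12}=-w$ and $J_\nu=\bar f\gamma_\nu f$. The bino couples to right-handed leptons with strength $\sqrt2g'$.

**Photon penguin.** The photon attaches to the slepton. The $q^2$ slope of the resulting form factor is

$$
\frac{2g'^2}{96\pi^2}\int_0^1du\,u^3\Big[\big(uR+(1-u)M^2\big)^{-1}\Big]_{12}.
$$

This is the function $A_1^{(n)}$ of [12]. (The light-bino limit printed in eq. (26) of [6] differs from it.) Multiplying by $-e^2Q_f$ and substituting $u=M^2/(t+M^2)$ gives (2).

**An insertion on the neutralino line.** Let a neutral left-handed Weyl field $n$ have the coupling $V_\nu\,n^\dagger\bar\sigma^\nu n$. Let the bino–$n$ propagator have momentum part $k\!\cdot\!\sigma\,\mathcal P_1$ and mass part $\mathcal P_0$. The fermion line contains

$$
|\mathcal P_1|^2\,(k\!\cdot\!\sigma)(V\!\cdot\!\bar\sigma)(k\!\cdot\!\sigma)-|\mathcal P_0|^2\,V\!\cdot\!\sigma .
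$$

Angular averaging and Wick rotation give

$$
\delta\mathcal L=\frac{g'^2}{16\pi^2}\,\bar e\gamma^\nu P_R\mu\int_0^\infty t\,dt\;G\,V_\nu\,\big(t|\mathcal P_1|^2-2|\mathcal P_0|^2\big).\tag{19}
$$

As a check of the sign, take $n$ to be a massless bino. The flavour-diagonal coefficient of $V_\nu$ is then the positive probability of the slepton–bino component of the lepton.

**Boxes.** Exchange of $\tilde f$, followed by a Fierz transformation, gives the bino a coupling $V_\nu=\chi_fg'^2Y_f^2G_fJ_\nu$. With $|\mathcal P_1|=1/(t+M^2)$ and $|\mathcal P_0|=M|\mathcal P_1|$, eq. (19) yields (4).

**$Z$ penguin.** Emission from the slepton cancels against wave-function renormalization. There remain $n=\tilde H^0_d$ and $n=\tilde H^0_u$, with $T_3=+\frac12$ and $-\frac12$, and

$$
V_\nu=-T_3\,g_f\,\frac{g'^2}{s^2M_Z^2}\,J_\nu .
$$

Let $n_u=sM_Z\sin\beta$, $n_d=sM_Z\cos\beta$ and $N=(t+M^2)^2(t+|\mu|^2)^2$. For $\tilde H_d^0$, to leading order in the mixing,

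$$
N|\mathcal P_1|^2=n_u^2|\mu|^2+n_d^2M^2+\dots,\qquad N|\mathcal P_0|^2=n_u^2|\mu|^2M^2+n_d^2t^2+\dots
$$

For $\tilde H_u^0$ one exchanges $n_u$ and $n_d$. The dots are proportional to $n_un_d$. They contain all the phase dependence and cancel between the two higgsinos. Using $n_u^2-n_d^2=\zeta s^2M_Z^2$ in (19) gives (3).

## Appendix B. Loop functions

In (14), $f_{1n}$ and $F=2f_{2n}$ are the functions of [4], and $\Psi$ is the pure bino term of [4] in integral form:

$$
f_{1n}(a)=\frac{-17a^3+9a^2+9a-1+6a^2(a+3)\ln a}{24(1-a)^5},
$$

$$
F(a)=\int_0^1\frac{r^2(1-r)\,dr}{[r+(1-r)a]^2}=\frac{1+4a-5a^2+2a(a+2)\ln a}{2(1-a)^4},
$$

$$
\Psi(a)=\int_0^\infty\frac{x\,t\,dt}{(t+x)^3(1+t)^2(t+a)} .
$$

Let $J_{pn}=\int_0^\infty(t+x)^{-p}(1+t)^{-n}\,dt$. These integrals follow from

$$
J_{pn}=\frac{J_{p,n-1}-J_{p-1,n}}{1-x},\qquad J_{11}=-\frac{\ln x}{1-x},\qquad J_{p0}=\frac{x^{1-p}}{p-1},\qquad J_{0n}=\frac1{n-1}.
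$$

At $x=1/16$:

| $J_{13}$ | $J_{14}$ | $J_{22}$ | $J_{23}$ | $J_{24}$ | $J_{32}$ | $J_{33}$ | $J_{42}$ |
|---|---|---|---|---|---|---|---|
| 1.69379 | 1.45115 | 12.6124 | 11.6466 | 10.8751 | 116.353 | 111.687 | 1290.88 |

With $w=(1+t)^{-2}$, eqs. (2) and (10) give

$$
A_\gamma=\tfrac13c^2x^3J_{42}=0.0808,
$$

$$
A_Z\big|_{\mu^2=x}=\zeta(1-x)(J_{13}-2xJ_{23}+x^2J_{33})=0.632\,\zeta,
$$

$$
A_Z\big|_{\mu^2=1}=\zeta(1-x)(\tfrac13-2xJ_{14}+x^2J_{24})=0.182\,\zeta .
$$

The dipole quantities are

$$
F'(x)=J_{22}-4xJ_{32}+3x^2J_{42}=-1.348,\qquad\Psi(x)=x(J_{32}-xJ_{42})=2.230,
$$

$$
F(x)=0.334,\qquad F(\tfrac14)=0.202,\qquad F(1)=\tfrac1{12},\qquad4f_{1n}(x)=-0.139 .
$$
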